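# A short proof of the combination theorems for hyperbolic and relatively hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Gautero's theorem on extensions of relatively hyperbolic groups by free groups, and of the general combination theorems behind it, including that of Bestvina and Feighn for non-proper spaces. Everything follows from one linear estimate, proved by cancelling the sides of polygons and comparing lengths under an injective map.

## 1. Introduction

Let $G$ be a group with a finite generating set $S$, and let $\mathcal H=\{H_1,\dots,H_k\}$ be a family of subgroups. As in the definitions of [G], such peripheral subgroups are always infinite. Write $|\cdot|_{\mathcal H}$ for word length with respect to $S\cup\bigcup H_i$. The group $G$ is *weakly hyperbolic* relative to $\mathcal H$ if this word metric is hyperbolic. It is *strongly hyperbolic* relative to $\mathcal H$ if Farb's bounded coset penetration property also holds.

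Let $F$ be a free group of finite rank, with a fixed basis, consisting of automorphisms of $G$ that permute the $H_i$ up to conjugacy. Automorphisms act on the right, so $g^a=a^{-1}ga$ in $G\rtimes F$. Call $F$ *uniformly relatively hyperbolic* if there are $\lambda>1$ and $M,N\ge1$ such that
$$\lambda|g|_{\mathcal H}\le\max\big(|g^\alpha|_{\mathcal H},|g^\beta|_{\mathcal H}\big)$$
whenever $|g|_{\mathcal H}\ge M$ and $\alpha,\beta\in F$ satisfy $|\alpha|=|\beta|=N$ and $|\alpha^{-1}\beta|=2N$.

The *$F$-extension* of $\mathcal H$ consists of the groups
$$\{ag^{-1}: a\in F,\ g\in G,\ H_i^a=g^{-1}H_ig\},$$
with one $i$ chosen for each $F$-orbit of conjugacy classes. These are the normalizers of the chosen $H_i$ in $G\rtimes F$.

**Theorem 1** ([G, Theorem 1.1]). *Let $F$ be uniformly relatively hyperbolic. If $G$ is weakly hyperbolic relative to $\mathcal H$, then so is $G\rtimes F$. If $G$ is strongly hyperbolic relative to $\mathcal H$, then $G\rtimes F$ is strongly hyperbolic relative to the $F$-extension of $\mathcal H$.*

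We also prove the general combination theorems of [G], for trees of spaces (Theorem 2) and for graphs of groups (Theorem 6). Spaces need not be proper, and attaching maps need not be coarsely surjective.

### Previous proofs

Theorem 2 is due to Bestvina and Feighn [BF]. They cut a disc along walls and resolve the resulting $k$-gons by trees, with errors of order $\log k$; see also the account in [A]. Mj and Reeves [MR] deduce the strong relative theorem from [BF] using electric geometry.

Gautero [G] avoids [BF]. He approximates all quasigeodesics by means of corridors and stairs, and then checks bounded coset penetration. Other proofs that construct paths were given by Mj and Sardar [MS] for bundles, and by Kapovich and Sardar in the monograph [KS] for general trees of spaces.

### What is new

The theorems are known, and the contribution is the proof. From [BF] I keep the idea of cutting a disc along shortest walls, called chords below, and following hallways across them. There are three simplifications.

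1. A cancellation procedure (Lemma 3) pairs off the sides of a $k$-gon at a distance independent of $k$, wasting only length $O(k)$. It replaces the resolutions and their logarithmic errors.
2. The pairings define one injective partial map on the sides of the chords. If these sides have total length $W$ and the loop has length $n$, flaring gives $3W\le2W+O(n)$. This proves Theorem 2.
3. The same estimate and Euler's formula give the strong relative theorem. No electric geometry or analysis of coset penetration is needed.

Gautero's intermediate description of quasigeodesics is bypassed, and is not reproved here.

### Facts used

Graphs have edges of length 1. We use $\delta$-hyperbolicity in the tripod form: points of a geodesic triangle with the same image in the comparison tripod are at distance at most $\delta$. We take $\delta$ to be a positive integer. A *circuit* is an embedded edge loop. A graph is *fine* if each edge lies in finitely many circuits of each length.

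The *coned-off graph* of $(G,\mathcal H)$ is the Cayley graph together with a *cone vertex* for each coset $gH_i$, joined to every element of that coset. It is quasi-isometric to $(G,|\cdot|_{\mathcal H})$. The group $G$ acts freely on its edges, with finitely many orbits.

Only the following three standard facts are quoted.

**(F1) Morse lemma** [BH, III.H.1.7]. In a $\delta$-hyperbolic space, an $(L,L)$-quasigeodesic lies within $R(\delta,L)$ of any geodesic with the same endpoints.

**(F2) Linear area** [BH, III.H.2.7 and 2.9]. A connected graph is hyperbolic if and only if, for some $D$, every edge loop of length $n$ can be filled by $O(n)$ circuits of length at most $D$. For a $\delta$-hyperbolic graph the constants depend only on $\delta$.

**(F3) Equivalent definitions** [Bo], [D, Appendix A], [H]. For finitely generated $G$, the following are equivalent:

- $G$ is strongly hyperbolic relative to $\mathcal H$.
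- The coned-off graph is fine and hyperbolic.
- $G$ acts on a connected fine hyperbolic graph with finite edge stabilizers and finitely many edge orbits, and $\mathcal H$ lists the infinite vertex stabilizers, one for each orbit of such vertices.

In this case distinct cone vertices have finite common stabilizer, because the finitely many geodesics between them are permuted freely.

## 2. Trees of hyperbolic graphs

A *tree of hyperbolic graphs* consists of:

- a tree $T$;
- connected $\delta$-hyperbolic graphs $X_v$ and $X_e$, without one-edge loops, for the vertices $v$ and edges $e$ of $T$;
- $(L,L)$-quasi-isometric embeddings $f_{e,v}:X_e\to X_v$ taking vertices to vertices, for each endpoint $v$ of each edge $e$.

The constants $\delta,L$ are uniform. The *total graph* $X$ is the disjoint union of the *fibres* $X_v$, together with a *vertical edge* from $f_{e,v}(x)$ to $f_{e,w}(x)$ for each $e=vw$ and each vertex $x$ of $X_e$. It has a projection $\pi:X\to T$. Distances $d$ are measured within a single $X_v$ or $X_e$.

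A *$K$-section* over a geodesic $(v_i)$ of $T$ is a sequence of points $x_i\in X_{v_i}$ such that, for each $i$, some vertical edge has its ends within $K$ of $x_i$ and $x_{i+1}$. Given two sections $(x_i),(y_i)$, put $\ell_i=d(x_i,y_i)$.

We say that $X$ *flares* if for every $K$ there are $\lambda>1$ and $m,M\ge1$ such that any two $K$-sections over a geodesic $v_{-m},\dots,v_m$ satisfy
$$\ell_0\ge M\ \Longrightarrow\ \max(\ell_{-m},\ell_m)\ge\lambda\ell_0 .$$

This condition iterates. If $\ell_m\ge\lambda\ell_0\geq\lambda M$, applying it at $v_m$ gives $\ell_{2m}\ge\lambda\ell_m$, and so on. Hence $\lambda$ can be made arbitrarily large by increasing $m$. In particular, flaring is unaffected by uniformly quasi-isometric changes of the spaces. Moreover, for every $K$ we can choose $m,M$ so that all pairs of $K$-sections satisfy
$$3\ell_0\le\max(\ell_{-m},\ell_m)+M. \tag{1}$$

**Theorem 2** ([BF]; [G, Theorem 5.1]). *If $X$ flares, then $X$ is hyperbolic.*

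Working with graphs loses no generality. Given a tree of geodesic spaces as in [G], replace each vertex space and edge space by the graph on the same set of points, joining distinct points at distance at most 1. This changes their distances by less than 1, and preserves both flaring and the quasi-isometry type of the total space.

## 3. Two lemmas on hyperbolic spaces

The first lemma is related to Olshanskii's lemma [O] that a polygon with long sides has two long fellow-travelling subsegments.

**Lemma 3 (pairing).** *Consider an oriented geodesic $k$-gon in a $\delta$-hyperbolic space. There are at most $2k$ pairs $(I,I')$ of subsegments of sides, all with disjoint interiors, such that:*

- *they cover all but at most $10\delta k$ of the perimeter;*
- *$I$ and $I'$ have equal length, and the orientation-reversing isometry $I\to I'$ moves each point by at most $5\delta$.*

Disjointness refers to the circle parametrizing the polygon.

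*Proof.* Fix a corner $o$. Call a segment *radial* if it has a unit-speed parametrization $p(t)$ with $d(p(t),P(t))\le\delta$, where $P$ is a geodesic starting at $P(0)=o$. Call $t\geq 0$ the *height*.

By thinness of the triangle $o,x,y$, each side $[x,y]$ consists of two radial segments. The first falls from height $d(o,x)$ to the Gromov product $(x|y)_o$, and the second rises from there to $d(o,y)$. Reading the polygon from $o$ and omitting degenerate segments, we get a list of at most $2k$ radial segments with the following property:

> The list starts and ends at height 0, and each segment ends at the height where the next one starts.

We shorten the list while keeping this property. A *gap* is the distance from the end of a segment to the start of the next. Let $\Phi$ be the sum of the gaps. Initially $\Phi=0$.

If the list is nonempty, its first segment rises and its last one falls. So some rising segment $p$ is followed immediately by a falling segment $q$. Let $t$ be their common top height, $a$ the gap between them, and $\ell$ the smaller of their lengths.

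The associated geodesics satisfy $d(P(t),Q(t))\le a+2\delta$. The Gromov product of these two points at $o$ is therefore at least $t-a/2-\delta$, and $P,Q$ are $\delta$-close up to that Gromov product. It follows that
$$d\big(p(t-u),q(t-u)\big)\le\max(a-2u,0)+5\delta\qquad(0\le u\le\ell). \tag{2}$$

Put $b=\min(\ell,a/2)$. If $b<\ell$, record the parts of $p$ and $q$ with $b\le u\le\ell$ as a pair. By (2) they are $5\delta$-close. The parts with $u<b$, of total length $2b$, are wasted.

Now remove the top piece of length $\ell$ from both $p$ and $q$. By (2), their new gap is at most $a-2b+5\delta$. At least one of them has become a point. Delete such points from the list; by the triangle inequality this does not increase $\Phi$.

The list is empty after at most $2k$ steps. A step that wastes length $2b$ increases $\Phi$ by at most $5\delta-2b$. Since $\Phi$ starts at 0 and is never negative, the total waste is at most $10\delta k$. ∎

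**Lemma 4 (straightening).** *There are $\ell_*$ and $B$, depending only on $\delta,L$, with the following property. Let $f=f_{e,v}$, and let $[a,b]\subset X_e$ be a geodesic of length at least $\ell_*$. Then there is an orientation-preserving $B$-bi-Lipschitz homeomorphism $\varphi:[a,b]\to[fa,fb]$ within distance $B$ of $f$.*

*Proof.* Put $t(y)=d(fa,fy)$. If $y$ precedes $z$ on $[a,b]$, then $fy$ is within $R$ of $[fa,fz]$ by (F1). Hence
$$d(fy,fz)-2R\le t(z)-t(y)\le d(fy,fz).$$
Take $\ell_*=L(L+2R+1)$, and cut $[a,b]$ into pieces with lengths in $[\ell_*,2\ell_*]$. Across each piece, $t$ increases by at least 1 and at most $2L\ell_*+L$. Send each cut point $y$ to the point of $[fa,fb]$ at distance $t(y)$ from $fa$, which is within $2R$ of $fy$. Then interpolate linearly. ∎

## 4. The main estimate and proof of Theorem 2

From now on, implied constants never depend on the loop under consideration.

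Draw an edge loop $\gamma$ of $X$ as the boundary of a disc. A *chord system* is a family of disjoint arcs in the disc joining the vertical edges of $\gamma$ in pairs. The two edges of each pair must cross the same edge $e$ of $T$, in opposite directions. Chord systems exist, because the loop $\pi\gamma$ in the tree $T$ can be reduced to a point by cancelling backtracks.

The ends of a chord over $e$ correspond to vertices $a,b$ of $X_e$. We identify the chord with a geodesic $[a,b]\subset X_e$, of length $d(a,b)$.

**Proposition 5.** *If $X$ flares, there is $C>0$ such that every edge loop of length $n$ has a chord system of total length at most $Cn$.*

*Proof.* Choose a chord system of least total length.

**Step 1: polygons.** The chords cut the disc into regions. Each region determines a geodesic polygon in one fibre $X_v$, oriented by $\gamma$. Its sides are the non-vertical edges of $\gamma$ along the region, together with a geodesic $[f_{e,v}a,f_{e,v}b]$ for each adjacent chord $[a,b]$. Each chord uses two edges of $\gamma$ and gives two sides, so there are $n$ sides in all.

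Let $\Omega$ be the abstract disjoint union of the sides coming from chords of length at least $\ell_*$, and write $|\cdot|$ for length in $\Omega$. The remaining sides and chords have total length $O(n)$. By Lemma 4, it suffices to prove that $|\Omega|=O(n)$.

Lemma 4 also identifies the two sides coming from each long chord. This defines an involution $\iota:\Omega\to\Omega$ that is $B^2$-bi-Lipschitz on each side.

Apply Lemma 3 to every polygon. We obtain at most $2n$ pairs, covering all but $O(n)$ of the total perimeter.

**Step 2: pairs over the same edge are short.** Suppose both members of a pair $(I,I')$ lie in $\Omega$ and come from chords over the same edge $e$. We claim that $|I|=O(1)$.

If they lie on the same side, their outer endpoints are matched, so $2|I|\le5\delta$.

Otherwise they come from two chords $[a,b]$ and $[a',b']$, where $a,b,a',b'$ occur in this order around a region. By Lemma 4, they correspond to oriented subsegments $[p,q]\subset[a,b]$ and $[p',q']\subset[a',b']$. The pairing reverses orientation and $f_{e,v}$ is a quasi-isometric embedding, so $d(p,q')$ and $d(p',q)$ are $O(1)$. Therefore
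$$d(a,b')+d(a',b)\le d(a,b)+d(a',b')-d(p,q)-d(p',q')+O(1).$$
Replacing the two chords by $[a,b']$ and $[a',b]$, drawn inside the region, gives another chord system. Minimality forces $d(p,q)=O(1)$, which proves the claim.

**Step 3: an injective map.** Discard the pairs of Step 2, and all pairs with a member outside $\Omega$. This loses length $O(n)$. The remaining pairs define an involution $\sigma$ of a set $U\subset\Omega$. Here $U$ is a union of at most $4n$ disjoint open intervals, $\sigma$ is isometric on each of them, and $|\Omega\setminus U|=O(n)$. Put
$$\tau=\iota\circ\sigma:U\to\iota U.$$
This is a bijection, it is $B^2$-bi-Lipschitz on each interval, and $|\Omega\setminus\iota U|=O(n)$.

The map $\tau$ moves a point by at most $5\delta$ in its fibre and then carries it across a chord. Because we discarded the pairs of Step 2, two successive applications of $\tau$ cross different edges of $T$. So every orbit segment of $\tau$ is a $K$-section over a geodesic of $T$, where $K$ depends only on $\delta$ and $L$. Fix $m,M$ as in (1) for this $K$.

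**Step 4: comparing lengths.** Let $V\subset\Omega$ be the set where both $\tau^m$ and $\tau^{-m}$ are defined. A point outside $V$ reaches $\Omega\setminus U$ in fewer than $m$ forward steps, or reaches $\Omega\setminus\iota U$ in fewer than $m$ backward steps. Since $\tau^{\pm1}$ multiply length by at most $B^2$, we have $|\Omega\setminus V|=O(n)$.

Two families of $i$ and $j$ disjoint open intervals have at most $i+j$ nonempty pairwise intersections. Applying this at each iteration of $\tau^{\pm1}$ divides $V$ into at most $8mn$ open intervals $J$, each mapped homeomorphically onto an interval by every $\tau^j$ with $|j|\le m$.

The orbits of two points of $J$ are $K$-sections over the same geodesic. Apply (1), and let the two points tend to the ends of $J$. This gives
$$3|J|\le|\tau^mJ|+|\tau^{-m}J|+M.$$
By injectivity the intervals $\tau^mJ$ are pairwise disjoint, and so are the intervals $\tau^{-m}J$. Summing over $J$ yields
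$$3|\Omega|-O(n)\le 3|V|\le2|\Omega|+8mMn.$$
Hence $|\Omega|=O(n)$. ∎

*Proof of Theorem 2.* For each edge $xy$ of each $X_e$, form a *square*: the loop made of the vertical edges of $x$ and $y$ and a geodesic in each of the two adjacent fibres. Its length is at most $4L+2$. By *cells* we mean these squares and the circuits of length at most $D$ in fibres, with $D=D(\delta)$ as in (F2).

Given a loop of length $n$, take the chord system of Proposition 5 and thicken each chord into a strip of squares. This uses at most $Cn$ squares. The remaining regions are bounded by loops in fibres, of total length at most $n+4LCn$. Fill these using (F2). We conclude that
$$\text{every edge loop of length } n \text{ in } X \text{ is filled by } O(n) \text{ cells.} \tag{3}$$
Cells have bounded length, so $X$ is hyperbolic by (F2). ∎

## 5. Graphs of groups

Let $\Gamma$ be the fundamental group of a finite graph of finitely generated groups $G_v,G_e$, each weakly hyperbolic relative to a finite family $\mathcal H_v,\mathcal H_e$. Assume that the inclusions $G_e\to G_v$ are quasi-isometric embeddings for the relative word metrics.

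Place copies of the coned-off graphs equivariantly over the Bass–Serre tree $T$. The inclusions define the maps $f_{e,v}$ on group elements. For now, send each cone vertex to the image of one of its neighbours. This gives a tree of hyperbolic graphs, with total graph $X$.

For the strong theorem we assume in addition:

**(P)** All vertex and edge groups are strongly hyperbolic relative to their families. For each inclusion $G_e\to G_v$, every member of $\mathcal H_e$ is the intersection of $G_e$ with a conjugate of a member of $\mathcal H_v$.

Under (P), redefine $f_{e,v}$ on a cone vertex $p$ to be the unique cone vertex of $X_v$ fixed by $\operatorname{Stab}(p)$. The maps are now equivariant. They have changed by a bounded amount, since there are finitely many orbits of edges. They are injective on cone vertices, because $\operatorname{Stab}(p)=G_e\cap\operatorname{Stab}(f_{e,v}p)$ determines $p$.

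Consider the subgraph of $X$ formed by the cone vertices and the vertical edges between them. Its components are called *leaves*. The projection $\pi$ is locally injective on each leaf, so it embeds the leaf as a subtree of $T$. We say that *leaves separate* if, for every $r$, there is a bound on the length of a geodesic of $T$ over which two distinct leaves stay within fibre distance $r$.

**Theorem 6** ([G, Theorems 5.8 and 6.11]; compare [MR]). *Suppose that $X$ flares.*

*(a) $\Gamma$ is weakly hyperbolic relative to the union of all the families $\mathcal H_v$ and $\mathcal H_e$.*

*(b) If (P) holds and leaves separate, then $\Gamma$ is strongly hyperbolic relative to the stabilizers of leaves, one for each orbit of leaves.*

Flaring together with separation is Gautero's strong relative hallways-flare property. He assumes a stronger form of (P), in which members of $\mathcal H_e$ are entire conjugates of members of $\mathcal H_v$. All vertices of a leaf then have the same stabilizer $H$. The stabilizer of the leaf is $H$ if the leaf is finite, and in general is an extension of $H$ by a free group. This is the meaning of his "free extensions"; compare [G, Lemma 6.17].

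*Proof of (a).* By Theorem 2, $X$ is hyperbolic. Delete the vertical edges coming from cone vertices, each of which is parallel to another vertical edge. Then collapse the vertical edges lying over a maximal tree of the finite graph of groups; these form disjoint copies of that finite tree. Both operations are quasi-isometries, and the result is a coned-off graph of $\Gamma$ relative to the families $\mathcal H_v$. The members of the $\mathcal H_e$ are already bounded in this graph, so adding them does not change the quasi-isometry type. ∎

*Proof of (b).* Let $Y$ be obtained from $X$ by collapsing each leaf to a vertex. The group $\Gamma$ acts freely on the edges of $Y$, with finitely many orbits. The nontrivial vertex stabilizers are the leaf stabilizers. By (F3), it suffices to show that $Y$ is hyperbolic and fine.

**Lifting circuits.** A circuit of length $n$ in $Y$ lifts to a loop in $X$ made of $n$ edges outside the leaves and at most $n$ embedded arcs in distinct leaves. Let $s$ be the total length of these arcs. We claim that $s=O(n)$.

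Take a chord system of total length at most $C(n+s)$. At least $(s-n)/2$ chords have both ends on the arcs. No chord joins an arc to itself, since each arc embeds in $T$. The chords are disjoint in a disc, so by Euler's formula at most $3n$ pairs of arcs are joined by chords.

Call a chord *short* if its length is at most $4C$. Suppose two short chords join the same pair of arcs. Over the geodesic of $T$ between these chords, the two leaves form $0$-sections, and their distance $\ell_i$ is $O(1)$ at both ends.

Consider the maximum of $\ell_i$ on this geodesic, and take $m,M$ from (1). If the maximum occurs within $m$ of an end, it is $O(1)$, because the attaching maps are uniform quasi-isometric embeddings. Otherwise (1) bounds it by $M/2$. Since leaves separate, the geodesic has bounded length.

Distinct chords joining the same two arcs lie over distinct edges of one geodesic of $T$. Thus each pair of arcs is joined by at most $A$ short chords, for a constant $A$. Counting the chords that are not short gives
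$$4C\Big(\frac{s-n}{2}-3An\Big)\le C(n+s).$$
So $s\le(3+12A)n$, as claimed.

**Hyperbolicity.** By the claim and (3), every circuit of length $n$ in $Y$ is filled by the images of $O(n)$ cells. Every edge loop decomposes into circuits and backtracks, so $Y$ is hyperbolic by (F2).

**Fineness.** We use a standard argument; compare [Bo] and [MP]. Choose the squares equivariantly. Since the fibres are fine, there are finitely many orbits of cells. Edges of $Y$ have trivial stabilizers, so each lies on the images of only finitely many cells.

Let $c$ be a circuit of length $n$ through an edge $\varepsilon$ of $Y$. Modulo 2, it is a sum of $O(n)$ images of cells. Keep those that can be reached from $\varepsilon$ by a chain of these images, consecutive ones sharing an edge. They share no edge with the others. Their sum is therefore a cycle contained in $c$ and containing $\varepsilon$, so it equals $c$.

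Thus $c$ lies in the finite set of edges reachable from $\varepsilon$ by chains of $O(n)$ images of cells. There are only finitely many such circuits. ∎

## 6. Proof of Theorem 1

The group $\Gamma=G\rtimes F$ is the fundamental group of a graph of groups with one vertex and one loop for each basis element $a$ of $F$. All its groups are $G$, with the family $\mathcal H$. The two inclusions for a loop are the identity and $a$. Both $a$ and $a^{-1}$ are Lipschitz for $|\cdot|_{\mathcal H}$, since they permute the $H_i$ up to conjugacy. So Section 5 applies.

Here $T$ is the Cayley tree of $F$, the fibres are the coned-off cosets of $G$, and vertical edges join $x\in\Gamma$ to $xa$.

**Flaring and the weak case.** By Section 2, we may check flaring on sections consisting of group elements, using the fibre metric $|x^{-1}y|_{\mathcal H}$.

Let $(x_i),(y_i)$ be $K$-sections over $v_{-N},\dots,v_N$, and let $u_i\in F$ label the path from $v_0$ to $v_i$. Right multiplication by a basis element or its inverse is Lipschitz between fibres. Hence $x_i$ and $y_i$ lie within a bounded distance, depending on $K$ and $N$, of $x_0u_i$ and $y_0u_i$. With $g=x_0^{-1}y_0$, we get
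$$\ell_i=|g^{u_i}|_{\mathcal H}+O(1).$$
The hypothesis on $F$, applied to $\alpha=u_{-N}$ and $\beta=u_N$, gives $\max(\ell_{-N},\ell_N)\ge\frac{1+\lambda}{2}\ell_0$ for all large $\ell_0$. So $X$ flares, and Theorem 6(a) proves the weak statement.

**The strong case.** Now (P) holds. The group $G$ preserves every fibre. The cone vertices of each fibre correspond bijectively, through their stabilizers, to the conjugates $P$ of the $H_i$. Thus each leaf consists of one cone vertex in every fibre, all with the same stabilizer $P$. The stabilizer of this leaf is the normalizer of $P$ in $\Gamma$.

The family in Theorem 6(b) is therefore the $F$-extension of $\mathcal H$, and it remains to show that leaves separate. As in [G], we test flaring on products of peripheral elements. We use a form of the standard fact that paths with large angles are geodesic; compare [D].

Call two edges at a vertex *far apart* if they are distinct and lie on no common circuit of length at most $8\delta+4$.

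**Lemma 7.** *Let $[x,p]$ and $[p,y]$ be geodesic edge paths in a $\delta$-hyperbolic graph. If their edges at $p$ are far apart, then their concatenation is geodesic.*

*Proof.* Suppose not. Then a geodesic $[x,y]$ misses $p$. Let $x'\in[p,x]$ be at distance $\delta+1$ from $p$, or put $x'=x$ if that side is shorter. Define $y'$ likewise.

By thinness, either $x'$ is joined to $y'$, or each of them is joined to $[x,y]$, by paths of length at most $\delta$ that miss $p$. In both cases $x'$ and $y'$ are joined by a path of length at most $6\delta+2$ missing $p$. Adding $[p,x']$ and $[p,y']$ gives a loop of length at most $8\delta+4$ that passes through $p$ once, along the two given edges. So these edges are not far apart. ∎

Take two distinct leaves, with vertex stabilizers $P$ and $Q$. Fix $m,M$ from (1) for $0$-sections, and a geodesic $v_{-m},\dots,v_m$. For $i\in\{-m,0,m\}$, let $c_i=[p_i,q_i]$ be a geodesic joining the two leaves in $X_{v_i}$. Its length is $\ell_i\ge1$.

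The fibres are fine and $G$ acts freely on their edges. So for all but finitely many $g\in P$, the first edges of $c_i$ and $gc_i$ are far apart. Since $P$ is infinite, one $g$ works for all three values of $i$. Similarly, choose $h\in Q$ so that the last edges of $c_i$ and $hc_i$ are far apart for all three values.

Writing $\bar c_i$ for the reversed path, consider the concatenation
$$c_i,\quad h\bar c_i,\quad (hg)c_i,\quad (hg)h\bar c_i,\quad (hg)^2c_i,\ \dots$$
At every junction the two edges are far apart. By Lemma 7 and induction, this path is geodesic. Hence
$$d\big(p_i,(hg)^kp_i\big)=2k\ell_i\qquad(k\ge1).$$

Apply (1) to the first leaf and its translate by $(hg)^k$. Dividing by $2k$ and letting $k\to\infty$ gives
$$3\ell_0\le\max(\ell_{-m},\ell_m).$$
This holds over every geodesic of length $2m$. Iterating as in Section 2, any two distinct leaves are at distance at least $3^j$ at one end of every geodesic of length $2jm$. So leaves separate, and Theorem 6(b) completes the proof of Theorem 1. ∎
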